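\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\mathbf\Gamma}
\newcommand{\ul}{\underline\lambda}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Clean}{Clean}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of generic regularity]{A short proof of generic regularity in the\\
obstacle problem for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
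\keywords{Fractional obstacle problem, generic regularity, degenerate points, weighted inequalities}
\subjclass[2020]{35R35, 47G20}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Carducci and Colombo. For every $s\in(0,1)$ and almost
every vertical translate of the obstacle, the free boundary in the obstacle problem for
$(-\Delta)^s$ has no degenerate points if $n\le3$, and its degenerate set has dimension at most
$n-3-\alpha$ if $n\ge4$. Second blow-ups and epiperimetric inequalities are replaced by one decay
estimate for the difference of two solutions, applied once to a translation and once to a
reflection. The proof also gives an explicit $\alpha$, equal to $1-s$ for smooth obstacles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $s\in(0,1)$ and let $\vf:\R^n\to\R$ satisfy $\{\vf>0\}\Subset\R^n$. The fractional obstacle
problem asks for a function $v$ with
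\begin{equation}\label{eq:global}
\min\{(-\Delta)^sv,\ v-\vf\}=0\quad\text{in }\R^n,\qquad v(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
Its contact set is $\Lambda(v):=\{v=\vf\}$ and its free boundary is
$\Gamma(v):=\partial\Lambda(v)$. Caffarelli, Salsa and Silvestre \cite{CSS} showed that
$\Gamma(v)=\Reg(v)\cup\Deg(v)$, where $\sup_{B_r(x)}(v-\vf)$ is comparable to $r^{1+s}$ at a
\emph{regular} point $x$ and is $O(r^2)$ at a \emph{degenerate} one. The free boundary is a
$C^1$ hypersurface near its regular points, whereas the degenerate set can be large \cite{FR}.

One expects degenerate points to disappear under a generic perturbation. For the classical
obstacle problem this was proved by Monneau \cite{Mon} in the plane and by Figalli, Ros-Oton and
Serra \cite{FRS} up to dimension $4$; the preprints \cite{Kim,Hu} treat dimensions $5$ and $6$.
For \eqref{eq:global}, it was proved by Fern\'andez-Real and Ros-Oton \cite{FR} when $n=1$.
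Fern\'andez-Real and Torres-Latorre \cite{FT} reached $n\le3$ for the Signorini problem
($s=1/2$) with zero obstacle, and Carducci and Colombo \cite{CC} did so for all $s$ and general
obstacles.

\subsection{The main result}
Our purpose is to give a much shorter proof of \cite[Theorem 1.1]{CC}. Set $a:=1-2s$ and
$a^-:=\max\{2s-1,0\}$, and for $\gamma\in(a^-,1]$ let
\[
\alpha:=1-2s+\min\{\gamma,s\}>0 .
\]

\begin{theorem}\label{thm:main}
Let $\vf\in C^{4,\gamma}(\R^n)$ with $\gamma\in(a^-,1]$ and $\{\vf>0\}\Subset\R^n$. For
$t\in[0,1]$, let $v_t$ solve \eqref{eq:global} with obstacle $\vf-t$. Then, for almost every $t$:
\begin{itemize}
\item $\Deg(v_t)=\emptyset$ if $n\le3$;
\item $\dim_\HH\Deg(v_t)\le n-3-\alpha$ if $n\ge4$.
\end{itemize}
\end{theorem}

In \cite{CC} the exponent $\alpha$ is not explicit and may depend on $n$.

\subsection{The extended problem}
Write $X=(x,y)\in\R^n\times\R$, $L_a:=\operatorname{div}(|y|^a\nabla\,\cdot\,)$, and
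$B_r':=B_r\cap\{y=0\}$, where from now on $B_r$ is a ball of $\R^{n+1}$. By \cite{CS}, the Poisson
extension $u$ of a solution of \eqref{eq:global} is even in $y$ and satisfies
\begin{equation}\label{eq:local}
u\ge\vf\ \text{ on }B_1',\qquad L_au\le0\ \text{ in }B_1,\qquad
L_au=0\ \text{ in }B_1\setminus\Lambda(u),
\end{equation}
where $\Lambda(u):=B_1'\cap\{u=\vf\}$. The sets $\Gamma(u)$ and $\Deg(u)$ are defined as before,
inside $B_1'$. We deduce Theorem~\ref{thm:main} from its local version, which contains
\cite[Theorem 1.3]{CC}.

\begin{theorem}\label{thm:local}
Let $\vf\in C^{4,\gamma}(\R^n)$ with $\gamma\in(a^-,1]$. Let $u_t\in C(\overline{B_1})$,
$t\in[0,1]$, be solutions of \eqref{eq:local}, even in $y$, such that for all $t<t'$
\begin{equation}\label{eq:family}
u_{t'}\ge u_t\ \text{ in }B_1,\qquad
u_{t'}-u_t\ge t'-t\ \text{ on }\partial B_1\cap\{|y|\ge1/2\}.
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold for $\Deg(u_t)$.
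\end{theorem}

\subsection{Comparing two degenerate points}
As in \cite{FRS,FR,FT,CC}, the theorem is a statement of Sard type about the time $\tau(X)$ at
which a point $X$ is degenerate. One bounds the dimension of the set of such points, and one
proves a \emph{cleaning} estimate $|\tau(X_1)-\tau(X_0)|\le C|X_1-X_0|^\beta$.

The difficulty lies at the frequencies $\lambda=2$ and $\lambda=2+2s$, where an exponent
$\beta>2$ is needed. In \cite{FT,CC} it comes from a refined expansion at a single point. For
$\lambda=2$, \cite{CC} uses a second frequency formula, the very thin obstacle problem of
\cite{FJ}, and a separate dimension reduction for anomalous points. For $\lambda=2+2s$, it uses an
epiperimetric inequality, which yields a rate of convergence to the blow-up.

We do not refine the expansion at either point. Our model is the trapezoid rule: the values of
a $C^3$ function at two critical points at distance $r$ differ by $O(r^3)$, whatever the
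Hessians are. Let $w_0,w_1$ be the solutions at times $\tau(X_0),\tau(X_1)$, with the obstacle
subtracted, let $r=|X_1-X_0|$, and consider
\begin{equation}\label{eq:fo}
f(x,y):=w_1(x_1+x,y)-w_0(x_0+x,y),\qquad o(x,y):=w_0(x_0+x,y)-w_0(x_0-x,y).
\end{equation}
Both are differences of two solutions, and both decay almost like $|X|^\lambda$, with a constant
controlled by their size at unit scale. Each gains one more power: $f$ because it has size $r$ at
unit scale, and $o$ because it is odd in $x$. At $x=(x_0-x_1)/2$, the sum $f+o$ equals $w_1-w_0$
above the midpoint of $X_0$ and $X_1$. This increment is therefore $O(r^{\lambda+1-\eps})$, which
gives $\beta>2$ at both frequencies.

\subsection{Outline of the paper and sources of the argument}
Section~\ref{sec:prelim} lists the results that we quote, all of which predate \cite{FR,FT,CC}.
Section~\ref{sec:hom} treats homogeneous solutions by separation of variables, and
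Section~\ref{sec:decay} proves the decay estimate. Sections~\ref{sec:dim} and~\ref{sec:clean}
establish the two middle columns of the following table, in which $\gamma\le s$.
Section~\ref{sec:proof} concludes.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Frequency & Dimension & Cleaning exponent & Generic dimension\\ \hline
$2$ & $n-1$ & $3-a^-$ & $n-4+a^-$\\
$2+2s$ & $n-1$ & $3$ & $n-4$\\
$(2+2s,\,3+s)$ & $n-2$ & $2$ & $n-4$\\
$[3+s,\,4+\gamma)$ & $n-1$ & $3-s$ & $n-4+s$\\
$4+\gamma$ & $n$ & $4+\gamma-2s$ & $n-4-\gamma+2s$\\ \hline
\end{tabular}
\smallskip
\caption{Upper bounds for the dimensions. A negative bound means the empty set.}\label{tab}
\end{table}

To our knowledge, the use of the pair \eqref{eq:fo} is new. The other ideas have the following
origins. The dimension reduction by ordered blow-ups follows \cite{FRS,FT,CC}, and the lower
bounds for $w_1-w_0$ are variants of those in \cite{FR,FT,CC}. The absence of frequencies in
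$(2,2+2s)$ is due to Franceschini and Savin \cite{FrS} for $s=1/2$ and to \cite{CC} in general; we
reprove it by their argument, written with Gamma functions. That a set of codimension two carries
an operator of order $2s-1$ is used in \cite{FJ}. Inequalities with power weights via the Mellin
transform go back to Kondrat'ev and Maz'ya; see Eilertsen \cite{Eil} for weighted positivity of
$(-\Delta)^s$. Finally, the closest work on comparing two singular points is \cite{Kim,Hu}, for
the classical obstacle problem. Both prove two-point estimates on countably many uniform pieces,
and \cite{Hu} uses a spectral gap to control tangential derivatives at non-integer frequencies.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Since $C^{4,\gamma}\subset C^{4,s}_{\rm loc}$ for $\gamma>s$, we assume throughout that
$a^-<\gamma\le s$. We set $\N:=\{0,1,\dots\}$ and
\[
N:=n-2s,\qquad d\omega:=|y|^a\,dX,\qquad \Delta_a:=|y|^{-a}L_a,\qquad
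\partial^a_yf:=\lim_{y\downarrow0}y^a\partial_yf .
\]
We identify $\R^n$ with the thin space $\{y=0\}$. Functions on $\R^{n+1}$ and $\Sp^n$ are always
even in $y$, and their Lebesgue and Sobolev norms carry the weight $|y|^a$. We call $f$
\emph{odd} if $f(-x,y)=-f(x,y)$. A \emph{cone} is a homogeneous solution $q$ of \eqref{eq:local} in
$\R^{n+1}$, with zero obstacle and $\|q\|_{L^2(\partial B_1)}=1$.

We use freely the maximum principle, the Harnack inequality and the local boundedness of
subsolutions for $L_a$ \cite{FKS}. We also use that $W^{1,2}(\Sp^n)$ embeds compactly in
$L^2(\Sp^n)$ and, by taking traces, in $L^2(\Sp^{n-1})$.

\subsection{Subtracting the obstacle}
Every polynomial $Q$ on $\R^n$ has a unique even $L_a$-harmonic polynomial extension
$\widetilde Q$ (see \cite{GR}). Choose an even $\varrho\in C_c^\infty(\R^n)$ such that
$\int Q\varrho=\widetilde Q(0,1)$ whenever $\deg Q\le4$, and put
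\[
\Phi(x,y):=\int_{\R^n}\vf(x+yz)\varrho(z)\,dz,\qquad g:=-\Delta_a\Phi .
\]
Then $\Phi$ is of class $C^{4,\gamma}$ and $\Phi(\cdot,0)=\vf$. By translation and scaling, the
same integral maps $Q$ to $\widetilde Q$ when $\deg Q\le4$. So if $Q$ is the fourth-order Taylor
polynomial of $\vf$ at $x_0$, that of $\Phi$ at $(x_0,0)$ is $\widetilde Q$. Estimating the
derivatives of $\Phi-\widetilde Q$ at $(x_0,y)$, we get
\begin{equation}\label{eq:g}
|g|\le C|y|^{2+\gamma},\qquad|\nabla_xg|\le C|y|^{1+\gamma}\qquad\text{in }B_1 .
\end{equation}
If $u$ solves \eqref{eq:local}, then $w:=u-\Phi$ is non-negative on $B_1'$ and
\begin{equation}\label{eq:w}
L_aw=g|y|^a-\mu,\qquad\text{where $\mu\ge0$ is a measure supported in }
\Lambda(u)=B_1'\cap\{w=0\}.
\end{equation}

\subsection{Frequency and blow-ups}
Write $w_{X_0,r}:=w(X_0+r\,\cdot)/\|w(X_0+r\,\cdot)\|_{L^2(\partial B_1)}$. Item i) below comes
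from \cite{CSS}. Items ii) and iii) come from the Almgren-type formulas of \cite{CSS} and
\cite[Section 6]{GR}. Item iv) is part of \cite[Theorem 1.2]{GR}, whose proof is local, and v) is
in \cite[Proposition A.1]{FS}.

\begin{proposition}\label{prop:known}
Let $u$ solve \eqref{eq:local} and let $w=u-\Phi$.
\begin{itemize}
\item[i)] The functions $u$, $\nabla_xu$ and $y^a\partial_yu$ are locally H\"older continuous in
$B_1\cap\{y\ge0\}$, with bounds depending on $u$ only through $\|u\|_{L^\infty(B_1)}$. The density
of $\mu$ on $B_1'$ is $-2\partial_y^aw$.
\item[ii)] Each $X_0\in\Deg(u)$ has a \emph{frequency} $\lambda\in[2,4+\gamma]$, and
$w(X_0+X)=O(|X|^\kappa)$ as $X\to0$ for every $\kappa<\lambda$.
\item[iii)] If $\lambda<4+\gamma$, every sequence $r\downarrow0$ has a subsequence along which
$w_{X_0,r}\to q$ and $\partial_y^aw_{X_0,r}\to\partial_y^aq$ locally uniformly, where $q$ is a cone
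of degree $\lambda$.
\item[iv)] If $\lambda=2$, then $q$ does not depend on the sequence.
\item[v)] If $n=1$, the degree of a cone is of the form $2k$, $2k+2s$ or $2k+1+s$, with $k\in\N$.
\end{itemize}
\end{proposition}

In \cite{GR} one subtracts $\vf-Q+\widetilde Q$ from $u$, instead of $\Phi$. The two choices have
the same trace and the same $\partial_y^a$, and they differ by $O(|X-X_0|^{4+\gamma})$. The
normalizing factor is at least $c_\eps r^{\lambda+\eps}$ when $\lambda<4+\gamma$, so the
statements are unaffected.

\subsection{Monotone families}
We first recall the Hopf lemma for $L_a$.

\begin{lemma}\label{lem:hopf}
If $h\ge0$ and $L_ah=0$ in $B_1\cap\{y>0\}$, then $h\ge c_K\,h(0,3/4)\,y^{2s}$ on $K\cap\{y>0\}$,
for every compact $K\subset B_1$. In particular, an $L_a$-harmonic function on $\{y>0\}$ that has a
sign and is homogeneous of degree greater than $2s$ vanishes identically.
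\end{lemma}

\begin{proof}
The function $y^{2s}\big(\rho^2+\frac n{2+2s}y^2-|x-x_0|^2\big)$ is $L_a$-harmonic in the cylinder
$\{|x-x_0|<2\rho,\ 0<y<\rho/\sqrt n\}$ and non-positive on its bottom and side. Take $\rho$ small
and compare a multiple of it with $h$, using the Harnack inequality on the top.
\end{proof}

From now on $u_t$ is as in Theorem~\ref{thm:local}, and $w_t:=u_t-\Phi$. The family is uniformly
bounded, since $u_0\le u_t\le u_1$. The monotone function $t\mapsto\int_{B_1}u_t\,d\omega$ is
differentiable on a set $T\subset[0,1]$ of full measure.

\begin{lemma}\label{lem:incr}
Let $t_0<t_1$, $\delta:=t_1-t_0$ and $h:=w_{t_1}-w_{t_0}$. On every compact $K\subset B_1$,
\[
h\ge c_K\,\delta\,|y|^{2s},\qquad\text{and}\qquad h\le C_{K,t_0}\,\delta\quad\text{if }t_0\in T .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:family} and the maximum principle, $h\ge\delta(y^{2s}-2^{-2s})$ in
$B_1\cap\{y>1/2\}$. Lemma~\ref{lem:hopf} then gives the lower bound. In $\{h>0\}$ we have
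$L_au_{t_1}=0$, hence $L_ah\ge0$. So $h$ is a non-negative subsolution, and
$\sup_Kh\le C_K\int_{B_1}h\,d\omega\le C_{K,t_0}\delta$.
\end{proof}

By the lower bound and Proposition~\ref{prop:known}\,ii), a point cannot be degenerate at two
different times. On $\bigcup_{t\in T}\Deg(u_t)$ we may therefore define $\tau(X)$ as the time at
which $X$ is degenerate. We write $\Gb_J$ for the set of points of this union whose frequency
belongs to $J$, and $\Gb_\lambda:=\Gb_{\{\lambda\}}$.

\subsection{A tool from geometric measure theory}
\begin{definition}
We write $E\in\Clean(\beta)$ if, for every $\beta'\in(0,\beta)$, the set $E$ is a countable union
of pieces on each of which $|\tau(X_1)-\tau(X_0)|\le C|X_1-X_0|^{\beta'}$, with $C$ depending on the
piece.
\end{definition}

The next lemma is a form of Eilenberg's inequality; compare \cite[Corollary 7.8]{FRS}.

\begin{lemma}\label{lem:gmt}
Let $E\in\Clean(\beta)$ and $\dim_\HH E\le d$. For almost every $t$, the set $E\cap\{\tau=t\}$ is
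empty if $d<\beta$, and has dimension at most $d-\beta$ otherwise.
\end{lemma}

\begin{proof}
Fix $d'>d$, $\beta'<\beta$ and one piece. For each $k$, cover the piece by subsets of diameter at
most $r_{ki}>0$, with $\sum_ir_{ki}^{d'}\le2^{-k}$. Their images lie in intervals $I_{ki}$ of
length $Cr_{ki}^{\beta'}$, so the function $\sum_{k,i}r_{ki}^{d'-\beta'}\mathbf 1_{I_{ki}}$ is
integrable. Hence $\sum_{i:\,t\in I_{ki}}r_{ki}^{d'-\beta'}\to0$ as $k\to\infty$, for almost every
$t$. For such $t$, the level set in the piece is empty if $d'\le\beta'$ and is
$\HH^{d'-\beta'}$-null otherwise. Let $d'\downarrow d$ and $\beta'\uparrow\beta$ along sequences.
\end{proof}

\section{Homogeneous solutions}\label{sec:hom}

In this section $\Gamma$ denotes Euler's function.

\subsection{Separation of variables}
Let $d\ge1$, $\sigma\in(0,1)$ and $\re\zeta>1$. Let $F$ be a complex-valued $\zeta$-homogeneous
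solution of $L_{1-2\sigma}F=0$ in $\R^d\times(0,\infty)$, and expand it in spherical harmonics of
$x/|x|$. The component along a real harmonic polynomial $P$ of degree $\ell$ has the form
$P(x)|X|^{\zeta-\ell}\psi(z)$, where $z=|x|^2/|X|^2$ and
\[
z(1-z)\psi''+\Big(\ell+\frac d2-(A+A'+1)z\Big)\psi'-AA'\psi=0,\qquad
A:=\frac{\ell-\zeta}2,\quad A':=\frac{\ell+\zeta+d-2\sigma}2 .
\]
Since $F$ is smooth on the axis $\{x=0\}$, we have $\psi=c\cdot{}_2F_1(A,A';\ell+\frac d2;z)$ for a
constant $c$. By \cite[15.3.6]{AS}, $\psi=c\,c_0\psi_0+c\,c_1(1-z)^\sigma\psi_1$, where
$\psi_0,\psi_1$ are analytic and equal to $1$ at $z=1$, and
\begin{equation}\label{eq:c}
c_0=\frac{\Gamma(\ell+\frac d2)\,\Gamma(\sigma)}{\Gamma(A+\sigma)\,\Gamma(A'+\sigma)},\qquad
c_1=\frac{\Gamma(\ell+\frac d2)\,\Gamma(-\sigma)}{\Gamma(A)\,\Gamma(A')} .
\end{equation}
On $\{|x|=1,\ y=0\}$ the component thus has trace $c\,c_0P$ and flux
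$\lim y^{1-2\sigma}\partial_y$ equal to $2\sigma c\,c_1P$. As $\re A'>0$,
\begin{equation}\label{eq:spec}
c_0=0\iff\zeta\in\ell+2\sigma+2\N,\qquad\qquad c_1=0\iff\zeta\in\ell+2\N .
\end{equation}
In particular $c_0$ and $c_1$ never vanish together, so $F=0$ if its trace and flux both vanish.

\subsection{Cones of degree at most $2+2s$}
\begin{proposition}\label{prop:gap}
Let $q$ be a cone of degree $\lambda\in[2,2+2s]$. Then either $\lambda=2$ and $q$ is a polynomial
with $q(\cdot,0)\not\equiv0$, or $\lambda=2+2s$ and $\partial_y^aq$ is a non-zero quadratic form.
\end{proposition}

\begin{proof}
Take $(d,\sigma,\zeta)=(n,s,\lambda)$ and consider the radial component, $\ell=0$. Since $q\ge0$
and $\partial_y^aq\le0$ on $\R^n$, we have $c\,c_0\ge0\ge c\,c_1$. On the other hand
$A\in[-1-s,-1]$ and $A+s\in[-1,0)$, so \eqref{eq:c} gives $c_0\le0$ and $c_1\le0$. Hence $c\,c_0$
or $c\,c_1$ is zero. That is, the trace or the flux of $q$ has zero mean on $\Sp^{n-1}$, and so
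vanishes identically. The other one has a sign and is not identically zero, so $c\ne0$.

If the flux vanishes, \eqref{eq:spec} gives $\lambda=2$, and all components have $\ell\in\{0,2\}$.
Their hypergeometric series terminate, so $q$ is a polynomial. If the trace vanishes,
\eqref{eq:spec} gives $\lambda=2+2s$ and again $\ell\in\{0,2\}$. The flux is then
$2$-homogeneous with harmonics of degrees $0$ and $2$, so it is a quadratic form.
\end{proof}

\subsection{A Liouville lemma}
For the two critical frequencies we set
\[
\ul:=\max\{1,2s\}\quad\text{if }\lambda=2,\qquad\qquad \ul:=1+2s\quad\text{if }\lambda=2+2s .
\]
We also let $\Pi:=\{x_n=y=0\}$ and, for complex-valued $\phi\in W^{1,2}(\Sp^n)$,
\[
b_\zeta(\phi):=\int_{\Sp^n}\big(|\nabla\phi|^2-\zeta(\zeta+N)|\phi|^2\big)|y|^a\,d\HH^n .
\]

\begin{lemma}\label{lem:liouville}
Let $\lambda\in\{2,2+2s\}$, $\phi\in W^{1,2}(\Sp^n)$ and $F:=|X|^\zeta\phi(X/|X|)$. Suppose that
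$\re\zeta\in(\ul,\lambda)$, or that $\phi$ is odd and $\re\zeta\in(\ul,\lambda+1)$. Then $\phi=0$ in
each of the following cases:
\begin{itemize}
\item[a)] $\lambda=2$, $L_aF=0$ outside $\Pi$, and $\re b_\zeta(\phi)\le0$;
\item[b)] $\lambda=2+2s$, $L_aF=0$ in $\{y\ne0\}$, and $F=0$ on $\{y=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Odd functions only have components with odd $\ell$. So \eqref{eq:spec}, with $(d,\sigma)=(n,s)$,
proves b). It also proves a) when $L_aF=0$ in $\R^{n+1}\setminus\{0\}$, since then the flux
vanishes. This covers $n=1$, and also $s\le1/2$, for which $\Pi$ has zero capacity. It remains to
prove a) for $n\ge2$ and $\sigma:=s-1/2\in(0,1/2)$.

\smallskip\noindent\textbf{Step 1.} (Reduction to $\Pi$.)
Write $x=(x',x_n)$ and $\rho=|(x_n,y)|$. Let $\bar F$ be the average of $F$, with weight $|y|^a$,
over the circles on which $x'$ and $\rho$ are constant. Averaging is self-adjoint for the weighted
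Dirichlet form. Thus, for $\psi\in C_c^\infty(\R^{n+1}\setminus\{0\})$,
\[
\int\nabla(F-\bar F)\cdot\nabla\psi\,d\omega=\int\nabla F\cdot\nabla(\psi-\bar\psi)\,d\omega=0,
\]
because $\psi-\bar\psi$ is Lipschitz and vanishes on $\Pi$. By the case already proved, $F=\bar F$.
So $F$ is a function of $(x',\rho)\in\R^{n-1}\times(0,\infty)$, and it solves $L_{1-2\sigma}F=0$
there.

We now separate variables with $d=n-1$, noting that $d-2\sigma=N$. The form $b_\zeta$ is the sum
of its values on the components. By integration by parts and \eqref{eq:c}, its value on a non-zero
component is a positive multiple of
\[
-\overline{c_0}\,c_1=|c_0|^2\,\frac{|\Gamma(-\sigma)|}{\Gamma(\sigma)}\,R(A)R(A'),\qquad
R(z):=\frac{\Gamma(z+\sigma)}{\Gamma(z)} .
\]
Here $\re A'>0$ and $\im A'=-\im A$. Recall that $\re\zeta>1+2\sigma$. Hence either
$\ell>\re\zeta$ and $\re A>0$, or $\ell\le1$ and $-1<\re A<-\sigma$. In both cases $c_0\ne0$. It
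therefore suffices to show that $\re\big(R(A)R(A')\big)>0$.

\smallskip\noindent\textbf{Step 2.} (The sign.)
We claim that if $\re z>0$ or $-1<\re z<-\sigma$, then $R(z)$ lies in the open first quadrant when
$\im z>0$. For real $z$ in this range $R(z)>0$, and $R(\bar z)=\overline{R(z)}$. So the claim
gives what we need.

By Gauss's product formula, $\arg R(z)=\sum_{k\ge0}\arg\frac{z+k}{z+k+\sigma}$. This is the total
angle under which the disjoint segments $[-k-\sigma,-k]$ are seen from $z$. It lies in $(0,\pi)$,
and in $(0,\pi/2)$ if $\re z>0$. If $z=p+i\xi$ with $-1<p<-\sigma$ and $\xi>0$, the reflection
formula gives
\[
R(z)=\frac{\sin\pi z}{\sin\pi(z+\sigma)}\;R(1-\sigma-z).
\]
The second factor lies in the open fourth quadrant. The first is a positive multiple of
\[
\cos\pi\sigma\,\cosh2\pi\xi-\cos\pi(2p+\sigma)+i\sin\pi\sigma\,\sinh2\pi\xi .
\]
This lies in the open first quadrant, since $\cos\pi\sigma>0$ and
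$\cos\pi(2p+\sigma)<\cos\pi\sigma$. Hence $\re R(z)>0$, and the claim follows.
\end{proof}

\section{Decay of the difference of two solutions}\label{sec:decay}

Fix $\lambda\in\{2,2+2s\}$. For $\eta>0$ put
\[
\Sigma:=\{y=0,\ |x_n|\le\eta|x|\}\quad\text{if }\lambda=2,\qquad\qquad
\Sigma:=\{y=0\}\quad\text{if }\lambda=2+2s .
\]
In the second case we also impose the condition
\begin{equation}\label{eq:small}
\HH^{n-1}\big(\{f\ne0\}\cap\partial B_r'\big)\le\eta\,r^{n-1}\qquad\text{for all }r\in(0,1).
\end{equation}

\begin{proposition}\label{prop:decay}
For every $\kappa\in(\ul,\lambda)$ there are $\eta,C>0$ with the following property. Let
$f\in W^{1,2}(B_1)\cap C(\overline{B_1})$ satisfy $f=O(|X|^{\kappa'})$ for some $\kappa'>\kappa$,
and \eqref{eq:small} if $\lambda=2+2s$. Let $j=0$, or let $j=1$ and $f$ be odd. Suppose that
\[
L_af=G|y|^a+\mu\quad\text{in }B_1,\qquad |G|\le M|X|^{\lambda+j-2},
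\]
where $\mu$ is a signed measure supported in $\Sigma$, with bounded density on $B_1'$, and
$f\mu\ge0$. Then
\[
|f(X)|\le C\big(\|f\|_{L^\infty(B_1)}+M\big)|X|^{\kappa+j}\qquad
\text{for }X\in B_{1/8}\text{ with }|y|\ge|x| .
\]
\end{proposition}

The proof rests on a weighted inequality. Define
\[
\|f\|_\beta^2:=\int\Big(|\nabla f|^2+\frac{f^2}{|X|^2}\Big)|X|^{-N-2\beta}\,d\omega,\qquad
\mathcal B_\beta(f,\psi):=\int\nabla f\cdot\nabla\big(|X|^{-N-2\beta}\psi\big)\,d\omega .
\]

\begin{lemma}\label{lem:weighted}
Let $\kappa\in(\ul,\lambda)$, $j\in\{0,1\}$ and $\beta\in[\kappa,\kappa+j]$. There are $\eta,C>0$,
independent of $\beta$, such that
\[
\|f\|_\beta^2\le C\,\mathcal B_\beta(f,f)
+C\int_{\R^{n+1}\setminus\Sigma}|\Delta_af|^2\,|X|^{2-N-2\beta}\,d\omega
\]
whenever $f$ is supported in $B_1$, $\|f\|_\beta<\infty$, $f$ is odd if $j=1$, and
\eqref{eq:small} holds if $\lambda=2+2s$.
\end{lemma}

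\begin{proof}
\textbf{Step 1.} (An inequality on the sphere.) Let $\Delta_S$ be the spherical part of
$\Delta_a$. For $\zeta=\beta+i\xi$ and $\phi\in W^{1,2}(\Sp^n)$, odd if $j=1$, set
\[
E(\phi):=\|\nabla\phi\|_{L^2}^2+(1+\xi^2)\|\phi\|_{L^2}^2,\qquad
\mathcal R(\phi):=\|\Delta_S\phi+\zeta(\zeta+N)\phi\|_{L^2(\Sp^n\setminus\Sigma)}^2 .
\]
If $\lambda=2+2s$, add the trace term $\|\phi\|^2_{L^2(\Sp^{n-1})}$ to $\mathcal R$. We claim that
for some $k\ge1$, with $\eta=1/k$,
\begin{equation}\label{eq:sphere}
E(\phi)\le k\re b_\zeta(\phi)+k^2\mathcal R(\phi)\qquad\text{for all such }\beta,\xi,\phi .
\end{equation}
Otherwise there are $\zeta_k,\phi_k$ violating \eqref{eq:sphere}, with $E(\phi_k)=1$. Since
\[
\re b_{\zeta_k}(\phi_k)=1-\big(1+\beta_k(\beta_k+N)\big)\|\phi_k\|_{L^2}^2
\]
is bounded below, we get $\mathcal R(\phi_k)\to0$ and $\limsup\re b_{\zeta_k}(\phi_k)\le0$. The same
identity then bounds $\|\phi_k\|_{L^2}$ away from zero, so $\xi_k$ is bounded. Along a
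subsequence, $\zeta_k\to\zeta$ and $\phi_k\to\phi\ne0$, weakly in $W^{1,2}$ and strongly in $L^2$.
The limit satisfies the hypotheses of Lemma~\ref{lem:liouville}, which is a contradiction.

\smallskip\noindent\textbf{Step 2.} (Fourier transform.)
Write $f(e^z\theta)=e^{\beta z}U(z,\theta)$, and let $\widehat U(\xi)$ be the unitary Fourier
transform of $U$ in $z\in\R$. Then
\[
\Delta_af=e^{(\beta-2)z}\big[(\partial_z+\beta)(\partial_z+\beta+N)+\Delta_S\big]U .
\]
By Plancherel's theorem, $\|f\|_\beta^2$ is comparable to $\int E(\widehat U(\xi))\,d\xi$, and
$\mathcal B_\beta(f,f)=\int\re b_{\beta+i\xi}(\widehat U(\xi))\,d\xi$. Integrating
\eqref{eq:sphere} in $\xi$ proves the lemma for $\lambda=2$.

For $\lambda=2+2s$ we get the extra term $C\int\|U(z)\|^2_{L^2(\Sp^{n-1})}\,dz$, where $C$ does not
depend on $\eta$. The trace of each $U(z)$ vanishes outside a set of measure $\eta$. By
compactness of the trace map, $\|U(z)\|_{L^2(\Sp^{n-1})}\le\eps(\eta)\|U(z)\|_{W^{1,2}(\Sp^n)}$ with
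$\eps(\eta)\to0$ as $\eta\to0$. So the extra term is absorbed when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Since $f\mu\ge0$, for every Lipschitz $\chi\ge0$ with compact support in $B_1$ we have
\begin{equation}\label{eq:sign}
\int\nabla f\cdot\nabla(\chi f)\,d\omega\le\int\chi\,|f|\,|G|\,d\omega .
\end{equation}
In particular, Caccioppoli's inequality holds for $f$. Let $J_\beta(R)$ be the integral defining
$\|f\|_\beta^2$, restricted to $B_R$. By Caccioppoli's inequality on dyadic scales and the
hypothesis $f=O(|X|^{\kappa'})$, we have $J_\kappa(1/2)<\infty$.

Suppose that $\beta\in[\kappa,\kappa+j]$ and $J_\beta(1/2)<\infty$. For $R\le1/2$, apply
Lemma~\ref{lem:weighted} to $\chi f$, where $\chi$ is a standard radial cut-off between $B_{R/2}$
and $B_R$. Outside $\Sigma$ we have
$\Delta_a(\chi f)=\chi G+2\nabla\chi\cdot\nabla f+f\Delta_a\chi$. The terms containing derivatives
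of $\chi$, both here and in $\mathcal B_\beta(\chi f,\chi f)-\mathcal B_\beta(f,\chi^2f)$,
contribute at most $C(J_\beta(R)-J_\beta(R/2))$. Moreover, \eqref{eq:sign} gives
\[
\mathcal B_\beta(f,\chi^2f)\le\|\chi f\|_\beta
\Big(\int_{B_R}G^2|X|^{2-N-2\beta}\,d\omega\Big)^{1/2}\le CMR^{\lambda+j-\beta}\|\chi f\|_\beta .
\]
The singular weight is allowed in \eqref{eq:sign}, because cutting it off in $B_\eps$ makes an
error at most $CJ_\beta(\eps)\to0$. Absorbing $\|\chi f\|_\beta$, we obtain
\begin{equation}\label{eq:hole}
J_\beta(R/2)\le C\big(J_\beta(R)-J_\beta(R/2)\big)+CM^2R^{2(\lambda-\kappa)} .
\end{equation}
Thus $J_\beta(R/2)\le\frac C{C+1}J_\beta(R)+M^2R^{2(\lambda-\kappa)}$. Iterating, we find
$J_\beta(R)=O(R^{3\eps_0})$ for some $\eps_0>0$ independent of $\beta$, and so
$J_{\beta+\eps_0}(1/2)<\infty$. After finitely many such steps, $J_{\kappa+j}(1/2)<\infty$.

Now \eqref{eq:hole} with $\beta=\kappa+j$ and $R=1/2$, together with Caccioppoli's inequality,
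gives $J_{\kappa+j}(1/4)\le C(\|f\|_{L^\infty(B_1)}+M)^2$. The pointwise bound follows from the
interior estimate for $\Delta_af=G$ in $B_{|y|/2}(X)$.
\end{proof}

\section{Dimension reduction}\label{sec:dim}

\begin{proposition}\label{prop:dim}
We have $\dim_\HH\Gb_{[2,4+\gamma)}\le n-1$. Moreover $\dim_\HH\Gb_{(2+2s,3+s)}\le n-2$, and this
set is empty if $n=1$.
\end{proposition}

For a cone $q$, let $S(q):=\{e\in\R^n:\partial_eq\equiv0\}$. We need the following rigidity
property.

\begin{lemma}\label{lem:rigid}
Let $q,q'$ be cones of the same degree $\lambda\ge2$. Let $Y\in\R^n$ and $c,c'\ge0$ with
$c+c'=1$. If $c'q'(\cdot-Y)-cq$ does not change sign in $\R^{n+1}$, then $Y\in S(q)$.
\end{lemma}

\begin{proof}
By scaling, $c'q'(\cdot-\eps Y)-cq$ has the same sign for all $\eps>0$. Letting $\eps\to0$ and
using Lemma~\ref{lem:hopf}, we get $c'q'=cq$. By the normalization, $c=c'$ and $q=q'$. Dividing by
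$\eps$, we then see that $\partial_Yq$ has a sign. By Proposition~\ref{prop:gap}, either
$\partial_Yq$ is a linear function, or its degree $\lambda-1$ exceeds $2s$. In both cases it
vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
A cone of degree at least $2$ cannot depend on $y$ alone, so $\dim S(q)\le n-1$. If its degree lies
in $(2+2s,3+s)$, Proposition~\ref{prop:known}\,v) shows that $n\ge2$ and $\dim S(q)\le n-2$. It is
therefore enough to prove the following. If $J\subset[2,4+\gamma)$ is compact and $\dim S(q)\le m$
for all cones with degree in $J$, then $\dim_\HH\Gb_J\le m$.

Let $\eta>0$. By Proposition~\ref{prop:known}\,iii), $\Gb_J$ is a countable union of pieces $E$
with the following two properties. First, the frequencies of the points of $E$ differ by at most
$\eta$. Second, there is $r_E>0$ such that, for $X\in E$ and $r<r_E$, the rescaling
$(w_{\tau(X)})_{X,r}$ is $\eta$-close in $L^\infty(B_{1/\eta})$ to a cone whose degree is the
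frequency of $X$.

Fix $\eps\in(0,1/8)$. We claim that if $\eta$ is small, then for every piece $E$, every $X\in E$
and every $r<r_E$, the set $E\cap B_r(X)$ lies within distance $\eps r$ of an $m$-plane. Suppose
not, and take counterexamples $E_k,X_k,r_k$ with $\eta_k\to0$. The cones with degree in $J$ form a
compact set, by Proposition~\ref{prop:known}\,i). So, along a subsequence, the rescalings at $X_k$
converge to a cone $q$. Since the claim fails, there are $X_k'\in E_k\cap B_{r_k}(X_k)$ with
$(X_k'-X_k)/r_k\to Y\notin S(q)$, along a further subsequence. We may also assume that the
rescalings at $X_k'$ converge to a cone $q'$ of the same degree.

The function $(w_{\tau(X_k')}-w_{\tau(X_k)})(X_k+r_k\,\cdot)$ has a sign, by \eqref{eq:family}.
Divide it by the sum of the two normalizing factors. A subsequence converges to
$c'q'(\cdot-Y)-cq$, with $c,c'\ge0$ and $c+c'=1$. This contradicts Lemma~\ref{lem:rigid} and proves
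the claim.

By the claim, $E\cap B_r(X)$ is covered by $C_n\eps^{-m}$ balls of radius $4\eps r$ centered on
$E$. Iterating, we get $\dim_\HH E\le\log(C_n\eps^{-m})/\log\frac1{4\eps}$. The same bound holds for
$\Gb_J$, and we let $\eps\to0$.
\end{proof}

\section{Cleaning results}\label{sec:clean}

Given points $X_i=(x_i,0)$, $i=0,1$, with $\tau(X_0)<\tau(X_1)$, we write
\[
r:=|X_1-X_0|,\qquad\delta:=\tau(X_1)-\tau(X_0),\qquad w_i:=w_{\tau(X_i)},\qquad h:=w_1-w_0 .
\]
Every piece below is taken of small diameter and compactly contained in $B_1$. Constants may
depend on the piece, but not on the pair of points.

\subsection{High frequencies}
\begin{proposition}\label{prop:easy}
For $\lambda\in[2,4+\gamma]$, we have $\Gb_{[\lambda,4+\gamma]}\in\Clean(\lambda-2s)$.
\end{proposition}

\begin{proof}
Let $\kappa<\lambda$. Split the set into pieces on which the bound
$|w_{\tau(X)}(X+Z)|\le C|Z|^\kappa$ holds with a common constant and in a common ball. For
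$X_0,X_1$ in one piece, Lemma~\ref{lem:incr} gives $c\,\delta r^{2s}\le h(x_0,r)\le Cr^\kappa$.
\end{proof}

\subsection{The frequencies $2$ and $2+2s$}
\begin{proposition}\label{prop:clean}
We have $\Gb_2\in\Clean(3-a^-)$ and $\Gb_{2+2s}\in\Clean(3)$.
\end{proposition}

\begin{proof}
Let $\lambda\in\{2,2+2s\}$ and $\kappa\in(\ul,\lambda)$. Fix $\nu\in(a^-,1)$ if $\lambda=2$, and set
$\nu:=2s$ if $\lambda=2+2s$. Note that $\nu<\kappa$. Let $\eta>0$ be so small that
Proposition~\ref{prop:decay} applies; when $\lambda=2$ we impose one more smallness condition in
Step 2. We show that $\delta\le Cr^{\kappa+1-\nu}$ on each of countably many pieces covering
$\Gb_\lambda$. The result then follows by taking $\kappa$ close to $\lambda$ and, if $\lambda=2$,
taking $\nu$ close to $a^-$.

\smallskip\noindent\textbf{Step 1.} (The pieces.)
Let $X\in\Gb_\lambda$ and $\Lambda:=\Lambda(u_{\tau(X)})$. Suppose first that $\lambda=2$. By
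Propositions~\ref{prop:known}\,iv) and~\ref{prop:gap}, the rescalings at $X$ converge to a single
polynomial, whose trace is at least $c(x\cdot e_0)^2$ for some unit vector $e_0$. Hence there are
$r_0>0$, and $e$ in a fixed countable dense set of unit vectors, such that
\begin{equation}\label{eq:p1}
\Lambda\cap B_{r_0}(X)\subset X+\{y=0,\ |x\cdot e|\le\eta|x|\}.
\end{equation}
Suppose now that $\lambda=2+2s$. Every blow-up $q$ has $\partial_y^aq<0$ almost everywhere on
$\Sp^{n-1}$, by Proposition~\ref{prop:gap}. The fluxes converge uniformly, and points of negative
flux are contact points. Hence, for some $r_0>0$,
\begin{equation}\label{eq:p2}
\HH^{n-1}\big(\partial B'_\rho(X)\setminus\Lambda\big)\le\tfrac\eta2\,\rho^{n-1}\qquad
\text{for all }\rho<r_0 .
\end{equation}
We split $\Gb_\lambda$ into countably many pieces such that, on each of them, $r_0$ and $e$ are
constant, the balls $B_{2r_0}(X)$ lie in a fixed compact set $K\subset B_1$, and the constants
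$C_{K,\tau(X)}$ of Lemma~\ref{lem:incr} are bounded. We rotate so that $e=e_n$, and take $X_0,X_1$
in one piece.

\smallskip\noindent\textbf{Step 2.} (Lower bound.)
We claim that
\begin{equation}\label{eq:lower}
h\Big(\frac{x_0+x_1}2,\,r\Big)\ge c\,\delta\,r^\nu .
\end{equation}
For $\lambda=2+2s$ this is Lemma~\ref{lem:incr}. For $\lambda=2$, translate $X_0$ to the origin and
set
\[
\psi:=\rho^\nu-\eps|X|^\nu,\qquad\rho:=|(x_n,y)|,\qquad
\eps:=\min\Big\{\frac14,\ \frac{\nu+a}{\nu+N}\Big\}>0 .
\]
Since $\rho\le|X|$ and $\nu<2$, outside $\Pi$ we have
\[
\Delta_a\psi=\nu(\nu+a)\rho^{\nu-2}-\eps\nu(\nu+N)|X|^{\nu-2}\ge0 .
\]
We require $\eta^\nu<\eps$, so that $\psi<0$ on $\Sigma\setminus\{0\}$. By \eqref{eq:p1} and the
inclusion $\Lambda(u_{\tau(X_1)})\subset\Lambda(u_{\tau(X_0)})$, the function $h\ge0$ is
$L_a$-harmonic in $B_{r_0}\setminus\Sigma$. Lemma~\ref{lem:incr} and the Harnack inequality give
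$h\ge c\delta$ on $\partial B_{r_0/2}\cap\{\psi\ge0\}$. By the maximum principle,
$h\ge c\delta\psi$ in $B_{r_0/2}\cap\{\psi>0\}$. At the point in \eqref{eq:lower} we have
$\psi\ge r^\nu/2$, which proves the claim.

\smallskip\noindent\textbf{Step 3.} (Translation and reflection.)
Define $f$ and $o$ in $B_{r_0}$ by \eqref{eq:fo}. Each is a difference $w'-w''$ of two solutions of
problems of the form \eqref{eq:w}, with data $g',\mu'$ and $g'',\mu''$. So it solves the equation of
Proposition~\ref{prop:decay} with $G=g'-g''$ and $\mu=\mu''-\mu'$, and
\[
(w'-w'')(\mu''-\mu')=w'\mu''+w''\mu'\ge0 .
\]
By \eqref{eq:p1} the measure $\mu$ is supported in $\Sigma$ when $\lambda=2$, and \eqref{eq:p2}
gives \eqref{eq:small} when $\lambda=2+2s$. Both $f$ and $o$ are $O(|X|^{\kappa'})$ for every
$\kappa'<\lambda$, by Proposition~\ref{prop:known}\,ii). Since $1+\gamma>2s\ge\lambda-2$, the bounds
\eqref{eq:g} give
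\[
|G|\le Cr|X|^{\lambda-2}\quad\text{for }f,\qquad\qquad|G|\le C|X|^{\lambda-1}\quad\text{for }o .
\]
Finally, $o$ is odd and bounded. By Lemma~\ref{lem:incr} and the bound on $\nabla_xw_0$, we have
$|f|\le C(\delta+r)$ in $B_{r_0}$.

Apply Proposition~\ref{prop:decay}, rescaled to $B_{r_0}$, to $f$ with $j=0$ and to $o$ with
$j=1$. At the point $Z:=\big(\frac{x_0-x_1}2,r\big)$ we obtain, with \eqref{eq:lower},
\[
c\,\delta\,r^\nu\le h\Big(\frac{x_0+x_1}2,\,r\Big)=f(Z)+o(Z)\le C(\delta+r)r^\kappa+Cr^{\kappa+1}.
\]
As $\kappa>\nu$, the term $C\delta r^\kappa$ is absorbed once the piece has small enough diameter.
Hence $\delta\le Cr^{\kappa+1-\nu}$.
\end{proof}

\section{Proof of generic regularity}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:gap}, the five rows of Table~\ref{tab} exhaust the degenerate points at
times in $T$. The dimension bounds come from Proposition~\ref{prop:dim}, except for the trivial one
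in the last row. The cleaning exponents come from Proposition~\ref{prop:clean} in the first two
rows and from Proposition~\ref{prop:easy} in the other three. Since $a^-<\gamma\le s$, the
dimension minus the exponent is at most $n-4-\gamma+2s=n-3-\alpha$ in every row. This number is
negative for $n\le3$ and positive for $n\ge4$. Lemma~\ref{lem:gmt} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the minimum principle, $v_t\ge0$. Fix $t_*\in(0,1)$, let $t_*\le t<t'\le1$, and put
$\delta:=t'-t$. On $\Lambda(v_t)$ we have $v_t=\vf-t\le v_{t'}+\delta$ and $v_0\ge\vf\ge t_*$.
Outside $\Lambda(v_t)$ the function $v_t$ is $s$-harmonic, and it vanishes at infinity. So it lies
below the two non-negative supersolutions $v_{t'}+\delta$ and $v_{t'}+\delta v_0/t_*$. This means
that
\[
(v_{t'}+t')-(v_t+t)\ge\delta\,(1-v_0/t_*)_+\qquad\text{in }\R^n .
\]
The function $(1-v_0/t_*)_+$ is positive near infinity, so its Poisson extension is positive in
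$\{y\ne0\}$. Let $u_t$ be the Poisson extension of $v_t+t$. For every $R>0$, the functions $u_t$
solve the extended problem in $B_R$ with obstacle $\vf$. They increase with $t$, and
$u_{t'}-u_t\ge c\delta$ on $\partial B_R\cap\{|y|\ge R/2\}$, with $c>0$ independent of $t,t'$.
After a dilation, a multiplication by a constant and an affine change of $t\in[t_*,1]$,
Theorem~\ref{thm:local} applies. Let $R\to\infty$ and $t_*\to0$ along sequences.
\end{proof}

\end{document}
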